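# Scaling of Island Growth in Overlayers: The Growth Law and the Limits of Self-Similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nucleation and growth of compact islands on a two-dimensional substrate is analyzed in a continuum diffusion model, without a mean-field or scaling assumption. The island density and the width and height of the diffraction peak are determined, within constant factors, at all coverages $\Theta$ up to one layer. On a defect-free surface with critical nucleus size $i$, the fraction of islands larger than $x$ times the mean lies between two fixed powers of $(\Theta/e)^{x^{i+2}}$ for large $x$. Growth is therefore not exactly self-similar, and this remains true when all islands start from pre-existing random centers. Both tails of the distribution of Voronoi cell areas are also obtained. The large-area tail has exponent $i+2$ and is not Gaussian. The small-area exponent is $\beta=2+4/(i+1)$, which decreases with $i$.

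## I. INTRODUCTION

Atoms deposited on a cold crystal diffuse until they start an island or join one. Diffraction studies of this process are usually summarized by a power law for the mean linear size of the islands,

$$\overline R\sim\Theta^{n}.\tag{1}$$

Zuo and Wendelken [1] measured $n$ between 0.2 and 0.35 for Ag on Si(111). Li, Vidali and Biham [2] found $n=0.54\pm0.03$ for Pb on Cu(001), where islands that touch still diffract separately. They inferred that the island density is nearly constant and that growth is approximately self-similar. To explain this they proposed that the size of each island is proportional to the area of its Voronoi cell.

Rate equations predict an island density proportional to $(F/D)^{i/(i+2)}$, where $F$ is the flux and $D$ the diffusion coefficient [3,4]. They require approximate capture numbers [3,5]. The scaled size distribution is commonly taken to be independent of coverage [4,6]. Körner, Einax and Maass [7] found numerical indications that this fails for extended islands even as $D/F\to\infty$, but left the question open.

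The Voronoi picture was developed by Mulheran and Blackman [8]. Pimpinelli and Einstein [9] proposed the form $x^\beta e^{-bx^2}$ for the scaled cell areas, first with $\beta=i+1$ and later with $\beta=i+2$. Some simulations support a Gaussian tail [10]. Li, Han and Evans [11] instead fitted $\exp(-bx^{1.5})$ and $\beta\approx4$ for $i=1$. A fragmentation model with circular cells suggests $\exp(-bx^3)$ for point islands with $i=1$ [12]. The review [13] lists the relation between the small-area exponent and $i$ as undetermined. The rigorous results known to us concern point islands in one dimension [14,15], and Ref. [15] poses two dimensions and extended islands as open directions.

In this paper we prove matching upper and lower bounds for extended islands in two dimensions. Islands start at random defects of density $N_0$, and also nucleate with a rate constant $\kappa\propto(F/D)^i$, where $i\ge1$. Either $N_0$ or $\kappa$ may vanish. Define $L$, $N_*>0$ and $f$ by

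$$L=\ln(e/\Theta),\qquad N_*=N_0+\kappa\Theta\,(L/N_*)^{i+1},\qquad f=1-N_0/N_* .\tag{2}$$

Thus $f=0$ for growth from defects alone and $f=1$ on a clean surface. We write $X\asymp Y$ if $cY\le X\le CY$. Here and below, $c$ and $C$ are positive constants depending only on $i$, which may change from line to line.

We find that for all $0<\Theta\le1$ the island density $N$, the peak half-width $\omega$ and the peak height $I(0)$ obey

$$N\asymp N_*\asymp N_0+(\kappa\Theta L^{i+1})^{\frac1{i+2}},\qquad \overline R\asymp\frac1\omega\asymp\sqrt{\frac{\Theta}{N_*}},\qquad I(0)\asymp\frac{\Theta^2}{N_*}.\tag{3}$$

Let $P(x)$ be the fraction of islands whose area exceeds $x$ times the mean, and let $P_V(x)$ be the same quantity for Voronoi cells. We show that

$$-\ln P(x)\asymp L\left[(1-f)\,x+f\,x^{i+2}\right]\qquad(x\ge C),\tag{4}$$

$$-\ln P_V(x)\asymp(1-f)\,x+f\,x^{i+2}/L^{i+1}\qquad(x\ge CL).\tag{5}$$

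On a clean surface, at any fixed $\Theta$ and in the limit $D/F\to\infty$, we also obtain

$$1-P_V(x)=x^{\,3+4/(i+1)+o(1)}\qquad(x\to0).\tag{6}$$

The density in Eq. (3) has the form expected from rate equations, and the contribution there is its proof. To our knowledge Eqs. (4)–(6) are new.

Section II defines the model. Section III contains the proofs. The results are interpreted in Sec. IV and summarized in Sec. V.

## II. MODEL

We use a quasi-static version, with circular islands, of the island dynamics model of Ref. [16]. In that model nucleation is random and growth is deterministic.

The substrate is a circular terrace of radius $W$, whose exterior counts as covered. Time $t\in[0,\Theta]$ is the dose in units of a complete layer. In these units the range studied in Ref. [2] is about 0.2 to 1. We put $m=i+1$ and write $B(z,r)$ for the disc of center $z$ and radius $r$.

Island $j$ has a fixed center $z_j$ and a covered disc of radius $r_j(t)$, with $r_j=a$ at birth. A point of the terrace belongs to the island whose disc reaches it first, ties being broken arbitrarily. Islands are therefore disjoint and keep their identity when they meet. Their areas are denoted by $s_j$.

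The adatom density is $(F/D)u_t$, where

$$-\nabla^2u_t=1\ \text{ on the uncovered set},\qquad u_t=0\ \text{ on the covered set}.$$

Let $\nu_t$ be the flux measure, $|\nabla u_t|$ times arc length on the exposed edges. Let $\ell_j$ be the exposed length of circle $j$, and $J_j$ the flux into it. The growth law is

$$\dot r_j=\frac{J_j}{\ell_j}+\frac{\eta r_j}{2},\qquad\text{so that}\qquad \dot s_j=\ell_j\dot r_j\ge J_j .\tag{7}$$

The second term lets any fixed fraction $\eta\in[0,1]$ of the atoms landing on the sectors behind the exposed arcs step down. A disc stops growing once $\ell_j=0$.

The defects form a Poisson process of density $N_0$ in the plane. Those on the terrace are islands at $t=0$. Nucleation occurs at rate $\kappa u^m$ per unit area and dose. To realize it, take an independent unit Poisson process of *marks* $(p,t,\zeta)$, with $p$ in the plane and $t,\zeta>0$. A mark creates an island at $p$ if $\zeta\le\kappa u_{t-}(p)^m$.

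Since $u\le W^2/4$, there are finitely many births. Between births, $\dot r_j$ is bounded and is continuous in the radii while $\ell_j>0$, so solutions exist. Our estimates hold for any non-anticipating choice of solution.

Brackets $\langle\cdot\rangle$ denote an expectation divided by the terrace area. Then $N=\langle\sum_j1\rangle$, the covered fraction is $\phi=\langle\sum_js_j\rangle$, and $\overline R^{\,2}=\phi/N$. Fractions of islands are ratios of such densities. Voronoi cells are built on the centers and have mean area $1/N$. As in Ref. [2], islands scatter incoherently, so the peak profile is

$$I(k)=\Big\langle\sum_j\Big|\int_{\text{island }j}e^{{\rm i}k\cdot z}\,d^2z\Big|^2\Big\rangle .$$

The half-width $\omega$ is the radius of the largest disc about $k=0$ on which $I\ge I(0)/2$.

It is convenient to define

$$U=\frac L{N_*},\qquad S=\frac{\Theta}{N_*},\qquad H(\lambda,t)=N_0\lambda+\kappa t\lambda^{m+1},\qquad H(\lambda)=H(\lambda,\Theta).$$

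Then $H(U)=L$, and the right sides of Eqs. (4) and (5) are $H(xU)$ and $H(xU/L)$. Multiplying $\lambda$ by a constant changes $H$ by at most a constant factor.

Equations (3)–(5) are asserted whenever $a^2\le S$, for all sufficiently large $W$. On a clean surface, $D/F\to\infty$ is equivalent to $a\to0$ after rescaling lengths. In Eq. (6) the order of limits, upper or lower, is $W\to\infty$, then $a\to0$, then $x\to0$.

We use three elementary properties of $u$. First, $u_t$ is continuous in space and nonincreasing in time. Second, $\nabla^2u_t=\nu_t-1_{\rm uncovered}$. Hence $u+|z|^2/4$ is subharmonic, and the mean $\bar u_t(p,r)$ over the circle of radius $r$ about $p$ satisfies

$$\bar u_t(p,R)-\bar u_t(p,r)\le\frac{\ln(R/r)}{2\pi}\,\nu_t(B(p,R))\qquad(r<R).\tag{8}$$

Third, consider on an annulus $r<\varrho<R$ the function

$$\psi_M(\varrho)=\Big(M+\frac{R^2-r^2}4\Big)\frac{\ln(\varrho/r)}{\ln(R/r)}-\frac{\varrho^2-r^2}4 .\tag{9}$$

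By the maximum principle, $u\le\psi_M$ if the inner disc is covered and $u\le M$ on the outer circle. Likewise $u\ge\psi_0$ if the annulus is uncovered.

## III. RESULTS

### A. Characterization of the adatom field

A newborn island is an arbitrarily weak sink as $a\to0$. We first show that growth soon makes it an effective one, whatever its neighbors do.

**Lemma 1.** *Let $\sigma=t-t_0>0$ and $\rho>0$. For every point $p$ there is a point $p'$ with $|p'-p|\le4\rho$ and*

$$\bar u_t(p',\rho)\le u_{t_0}(p)+13\rho^2/\sigma .$$

*Proof.* Put $\rho_k=2^{-k}\rho$ and $\tau_k=t_0+2^{-k}\sigma$. We construct points $p_k$ for decreasing $k$ and follow $\bar u_{\tau_k}(p_k,\rho_k)$. Start with $p_k=p$, with $k$ so large that this mean is at most $u_{t_0}(p)+\rho^2/(2\sigma)$.

Given $p_{k+1}$, let $B=B(p_{k+1},\rho_k)$. Suppose that at time $\tau_k$ it meets the exterior of the terrace or a disc of radius at least $\rho_k$. Then it meets a fully covered disc of radius $\rho_k$. We take the center of that disc as $p_k$. The new mean is zero, and $|p_k-p_{k+1}|\le2\rho_k$.

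Otherwise keep $p_k=p_{k+1}$. All discs that have met $B$ lie in $B(p_k,3\rho_k)$. Since islands are disjoint, Eq. (7) gives $\int_{\tau_{k+1}}^{\tau_k}\nu_s(B)\,ds\le9\pi\rho_k^2$. At some time in this interval, therefore, $\nu_s(B)\le18\pi\,2^{-k}\rho^2/\sigma$. By Eq. (8) and monotonicity in time, the mean increases by at most $9(\ln2)2^{-k}\rho^2/\sigma$.

Summing over $k\ge0$ proves the lemma, since $18\ln2+\frac12<13$. ∎

Next fix $0<\delta\le1/(2m+1)$ and put

$$\alpha=\frac{1+\delta}{m+1},\qquad \lambda_t=\lambda\,(\Theta/t)^\alpha,\qquad x_0=45/\delta .$$

Note that $\delta\le\alpha<1/2$ and $\alpha m<1$. We take $\delta=1/(2m+1)$ except at the end of Sec. III D, where constants may also depend on $\delta$.

**Lemma 2.** *There is an absolute constant $A\ge1$ with the following property. For every point $y$ and every $\lambda\ge x_0U$ there is an event $G(y,\lambda)$ on which*

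$$u_t(z)\le A\left(\lambda_t+|z-y|^2\right)\quad\text{for all }z\text{ and all }0<t\le\Theta.\tag{10}$$

*It fails with probability at most $Ce^{-H(\lambda)/16}$. It depends only on the defects and marks outside $B_0=B(y,\sqrt\lambda/4)$.*

The proof uses good and bad boxes, in the spirit of Sznitman's treatment of static traps [17], followed by a standard point-selection argument.

*Proof. Step 1: good squares.* Write $L_t=\ln(e/t)$. Consider a level $\Lambda\ge\lambda$ with $H(\Lambda,t)\ge45L_t$. Call a point outside $B_0$ a *site* if it is a defect, or the position of a mark with time at most $t/2$ and $\zeta\le\kappa\Lambda^m$.

Every site $p$ has $u_{t/2}(p)\le\Lambda$. Indeed, either $p$ is covered, or its mark was rejected because $u$ was already below $\Lambda$. Outside $B_0$ the sites are Poisson distributed, with density at least $H(\Lambda,t)/(2\Lambda)$.

Tile the plane by squares of side $\sqrt\Lambda$. Divide each into $b^2$ equal subsquares, where $b=\lceil\sqrt{L_t}\rceil$. A square is *good* if at least half of its subsquares contain a site. Any family of at least half the subsquares has area at least $\Lambda/4$ outside $B_0$. Since $b^2\le4L_t$, a square is bad with probability at most

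$$2^{b^2}e^{-H(\Lambda,t)/8}\le e^{-H(\Lambda,t)/16}.\tag{11}$$

*Step 2: a large value forces a larger one nearby.* We claim that there are absolute constants $A_0,\epsilon>0$ such that, if $z$ lies in a good square and $u_t(z)\ge A_0\Lambda$, then

$$M:=\max_{B(z,R)}u_t\ge(1+\epsilon)\,u_t(z),\qquad R=14\sqrt\Lambda.\tag{12}$$

Choose one site in each occupied subsquare. Apply Lemma 1 to each, with $t_0=t/2$ and $\rho^2=t\Lambda/b^2$. This gives at least $b^2/2$ circles inside $B(z,R/2)$, on each of which the mean of $u_t$ is at most $27\Lambda$. Let $\gamma$ be the average of their uniform probability measures.

Let $g(w,w')\le\ln(2R/|w-w'|)$ be the Green function of $B(z,R)$. A circle centered at $p'$ has potential at most $\ln[2R/\max(\rho,|w-p'|)]$ at $w$. At most $C(1+b^2r^2/\Lambda)$ of the centers lie within distance $r$ of $w$. Thus

$$\int g(w,w')\,d\gamma(w')\le\frac C{b^2}\int_\rho^{2R}\Big(1+\frac{b^2r^2}\Lambda\Big)\frac{dr}r\le C,$$

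because $\ln(2R/\rho)=\ln(28b/\sqrt t)\le Cb^2$. On $B(z,R/2)$ we have $g(w,z)\ge\ln2$, so this potential is at most $C_1g(w,z)$ for an absolute constant $C_1\ge3$. The maximum principle extends the inequality to the rest of $B(z,R)$.

The function $\Phi(w)=M-u_t(w)+(R^2-|w-z|^2)/4$ is nonnegative and superharmonic on $B(z,R)$. By the Riesz decomposition [18], it is the sum of a nonnegative harmonic function and the Green potential of a positive measure. Harnack's inequality bounds the harmonic part on $B(z,R/2)$ by three times its value at $z$. The preceding estimate handles the potential. Hence $\int\Phi\,d\gamma\le C_1\Phi(z)$, which gives

$$M-27\Lambda\le C_1\,[M-u_t(z)+49\Lambda].$$

Equation (12) follows with $A_0=2(49C_1+27)$ and $\epsilon=1/(2C_1-2)$.

*Step 3: all scales.* Let $t_k=2^{-k}\Theta$ and $\Lambda=2^l\lambda_{t_k}$, for integers $k,l\ge0$. Then

$$H(\Lambda,t_k)\ge2^{\,l+\delta k}H(\lambda)\ge45L_{t_k},$$

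since $H(\lambda)\ge x_0L$ and $2^{\delta k}L\ge\delta L_{t_k}$. Let $G(y,\lambda)$ be the event that, for all $k$ and $l$, every square for the pair $(\Lambda,t_k)$ that meets $B(y,C_2\sqrt\Lambda)$ is good. The constant $C_2$ is fixed below. Summing Eq. (11) gives the stated probability.

Suppose that $G$ holds, $t=t_k$, and $u_t(w_0)\ge A_0(\lambda_t+|w_0-y|^2)$ at some point $w_0$. Given $w_n$, let $\Lambda_n$ be the largest level with $A_0\Lambda_n\le u_t(w_n)$. If $w_n$ lies in a good square of that level, Eq. (12) supplies a point $w_{n+1}$ within $14\sqrt{\Lambda_n}$ at which $u_t$ is larger by a factor $1+\epsilon$.

This geometric increase implies

$$|w_n-y|\le\Big[1+14\sum_{j\ge1}(1+\epsilon)^{-j/2}\Big]\sqrt{2\Lambda_n}=:C_2\sqrt{\Lambda_n}.$$

So $w_n$ does lie in a good square, and the sequence never ends. This is impossible because $u_t$ is bounded. Equation (10) therefore holds at the times $t_k$ with constant $A_0$. By monotonicity it holds at all times, and for left limits, with $A=2A_0$. ∎

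### B. Island density and diffraction peak

**Number of islands.** On $G(y,\lambda)$, every island centered in $B_0$ comes from a defect or from a mark with $\zeta\le\kappa(2A\lambda_t)^m$. Call these defects and marks *eligible*. They are independent of $G(y,\lambda)$, and their density is

$$N_0+\kappa\int_0^\Theta(2A\lambda_t)^m\,dt\le CH(\lambda)/\lambda .\tag{13}$$

Let $Q$ be a square of side $\sqrt U$ centered at $y$, containing $n_Q$ island centers. Let $k^*$ be the first $k\ge0$ for which $G(y,2^kx_0U)$ holds. It is independent of the defects and marks in $Q$, and it equals $k$ with probability at most $Ce^{-2^k}$. Given $k^*=k$, the number $n_Q$ is bounded by a Poisson variable of mean at most $C2^{km}L$. Summing over $k$, and using Eq. (10) for the second estimate, we get

$$\mathbb E\,n_Q^2\le CL^2=C(N_*U)^2,\qquad \mathbb E\,u_t(y)\le CU(\Theta/t)^\alpha .\tag{14}$$

In particular $N\le CN_*$.

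The Cauchy–Schwarz inequality now gives a *counting rule*. If each $Q$ contains the center of an island of a given kind with probability at most $\varepsilon$, then such islands have density at most $CN_*\sqrt\varepsilon$. Squares within a fixed distance of the rim contribute only $O(1/W)$ to this density.

**Radii.** On $G(y,\lambda)$, every disc satisfies

$$r_j(t)^2\le C\left[a^2+\frac tL\left(\lambda_t+|z_j-y|^2\right)\right].\tag{15}$$

To see this, put $X=r_j^2$, $\lambda'_t=\lambda_t+|z_j-y|^2$ and $R^2=4X+\lambda'_t$. Equation (10) gives $u\le4AR^2$ on $B(z_j,R)$. The barrier (9) then gives $|\nabla u|\le CR^2/[r_j\ln(R/r_j)]$ on the exposed arcs. By Eq. (7),

$$\dot X\le CX+\frac{C\lambda'_t}{\ln(4+\lambda'_t/X)} .$$

If $\lambda'_t/X\ge t^{-1/2}$, the logarithm is at least $L_t/3\ge L/3$. Otherwise $\lambda'_t\le Xt^{-1/2}$. In both cases $\dot X\le Ct^{-1/2}X+C\lambda'_t/L$, and Gronwall's inequality yields Eq. (15).

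For $x\ge C$, an island centered in $Q$ with $r_j^2\ge xS$ is thus incompatible with $G(y,cxU)$. This holds for every $Q$, including those at the rim. The counting rule gives

$$\Big\langle\sum_j1\{r_j^2\ge xS\}\Big\rangle\le CN_*e^{-cH(xU)} .\tag{16}$$

Since $H(xU)\ge x$, it follows that $\langle\sum_jr_j^{2k}\rangle\le CN_*S^k$ for $k=1,2,3$. In particular $\phi\le C\Theta$.

**Mass balance.** Choose a smooth cutoff $0\le\chi\le1$ supported inside the terrace, with average at least $1/2$ and $|\nabla^2\chi|\le C/W^2$. Then

$$\sum_j\dot s_j\ge\int\chi\,d\nu_t=\int_{\rm uncovered}\chi+\int u_t\nabla^2\chi .$$

By Eq. (14), the expected time integral of the absolute value of the last term is $O(W^{-2})$ per unit area. Up to this error $\dot\phi\ge\frac12-\phi$, so $\phi\ge\Theta/4$ for large $W$.

Now $\phi^2\le N\langle\sum_js_j^2\rangle$, and the two factors on the right are at most $CN_*$ and $CN_*S^2$. Since $\phi\asymp\Theta=N_*S$, both bounds are attained within constant factors:

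$$N\asymp N_*,\qquad \overline R^{\,2}\asymp S,\qquad I(0)=\Big\langle\sum_js_j^2\Big\rangle\asymp\Theta S .$$

**Peak width.** From $1-\cos\vartheta\le\vartheta^2/2$ we have

$$I(0)-I(k)\le2k^2\Big\langle\sum_jr_j^2s_j^2\Big\rangle\le Ck^2S\,I(0),$$

so $\omega^2\ge c/S$. Parseval's identity gives $\pi\omega^2I(0)/2\le\int I\,d^2k=4\pi^2\phi$, so $\omega^2\le C/S$.

Finally, Eq. (2) places $N_*$ between the maximum and the sum of $N_0$ and $(\kappa\Theta L^m)^{1/(m+1)}$. This proves Eq. (3).

### C. Large islands and large Voronoi cells

Equation (16) is the upper bound on $P(x)$ required for Eq. (4). For the lower bound we construct an isolated island.

Take $\lambda\ge x_1U$, with $x_1$ a constant so large that $G=G(y,\lambda)$ has probability at least $1/2$. Let $R_0=\sqrt\lambda/4$, and suppose that $B_0=B(y,R_0)$ lies on the terrace. Put $t_*=\epsilon_0\Theta$.

On $G$, Eq. (15) shows that a disc centered at distance $d\ge R_0$ from $y$ has

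$$r_j(t_*)^2\le C\,(x_1^{-1}+\epsilon_0^{1/2})\,d^2\le d^2/4,$$

once $x_1$ is large and the constant $\epsilon_0$ is small. Such discs stay out of $B(y,R_0/2)$ until time $t_*$. As long as $t\le t_*$ and $B_0$ contains no center, we therefore have

$$u_t(z)\ge\tfrac14\left(R_0^2/4-|z-y|^2\right)\ge R_0^2/20\quad\text{on }B(y,R_0/8).\tag{17}$$

Call a defect in $B(y,R_0/8)$ *early*. Call a mark there early if its time is at most $t_*/2$ and $\zeta\le\kappa(R_0^2/20)^m$. Early points are eligible, and their expected number is at least $cH(\lambda)$.

Consider the event that $G$ holds and that $B_0$ contains exactly one eligible point, which is early. By independence and Eq. (13), its probability is at least

$$cH(\lambda)\,e^{-CH(\lambda)} .\tag{18}$$

On this event, Eq. (17) shows that the point starts an island by time $t_*/2$. No other center appears in $B_0$ up to $\Theta$. The Voronoi cell of this island therefore contains the disc of radius $R_1=R_0/4$ about its center. No other island enters that disc before $t_*$.

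Put $\xi=r_j^2/R_1^2$. While $\xi\le1/4$ and $t\le t_*$, the bound $u\ge\psi_0$ gives

$$\dot\xi\ge\frac{1-\xi}{\ln(1/\xi)}-\xi\ge\frac1{3\ln(1/\xi)} .$$

By time $t_*$, either $\xi$ has reached $1/4$ or $\xi\ln(e/\xi)\ge t_*/6$. In both cases $\xi\ge c\Theta/L$. At coverage $\Theta$, the island thus has area at least $c(\lambda/U)S$, and its cell has area at least $c\lambda$.

The terrace holds at least $c/\lambda$ disjoint copies of $B_0$ per unit area, and $H(\lambda)/\lambda\ge N_*$. By Eq. (18), islands of this kind have density at least $cN_*e^{-CH(\lambda)}$. Taking $\lambda=CxU$ completes the proof of Eq. (4). Taking $\lambda=CxU/L$ gives the lower bound on $P_V$ in Eq. (5).

For the upper bound on $P_V$, let $\varrho^2=x/(\pi N)\asymp xU/L$, with $x\ge CL$. A cell of area greater than $x/N$ contains a point $w$ at distance $\varrho$ from its center. The open disc $B(w,\varrho)$ contains no center. If the center of the cell is in $Q$, then $|w-y|\le2\varrho$. Hence one of a bounded number of fixed discs $B(y',\varrho/2)$ contains no center.

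Each of these discs is $B_0$ for the point $y'$ and $\lambda=4\varrho^2$. By Eq. (17), it can be empty only if $G(y',\lambda)$ fails or there is no early point. These events have total probability at most $Ce^{-cH(\lambda)}$. The counting rule completes the proof of Eq. (5).

### D. Small Voronoi cells

Now let $N_0=0$, fix $\Theta$, and rescale lengths so that $\kappa=1$. Constants in this subsection may depend on $\Theta$. Since $N\asymp1$, it suffices to estimate the density of cells with area at most $x$.

**Lower bound.** We enclose one island by three others at a very small dose $t$. Apply the results above with $t$ in place of $\Theta$, and mark the corresponding scales with primes. Take $a^2\le S'$, $\lambda=x_1U'$ and $R^2=1/N_*'$, so that $S'=tR^2$.

On $G(y,\lambda)$, Eq. (15) gives $r_j^2\le Ct(R^2+|z_j-y|^2)$ up to time $t$. Discs centered in $B(y,R)$ thus have radius at most $\rho=C\sqrt{S'}$. For small $t$, all other discs avoid $B(y,R/2)$.

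Place four target discs of radius $\rho$. One is centered at $y$, and three are centered at the vertices of an equilateral triangle at distance $20\rho$ from $y$. Suppose that the eligible marks in $B(y,R)$ consist of exactly one in each target.

The annulus $30\rho<|z-y|<R/2$ then remains uncovered, and Eq. (9) gives $u\ge cR^2/L'$ on the circle $|z-y|=60\rho$. Until the mark in a given target arrives, $u$ is nonnegative and superharmonic inside this circle, apart from the discs of radius $2\rho$ about the other three target centers. The harmonic measure of the circle, seen from the given target, is bounded below by a constant because the geometry is fixed up to scale. Hence $u\ge c_1R^2/L'$ on that target.

All four marks therefore nucleate if they have $\zeta\le(c_1R^2/L')^m$. The expected number of such marks in a target is at least

$$cS't\,(U'/L'^2)^m=c\,t\,L'^{-2m}.$$

The expected number of eligible marks in $B(y,R)$ is bounded, by Eq. (13). The whole configuration thus has probability at least $ct^4L'^{-8m}$.

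The central cell has area at most $CS'$, and later births can only reduce it. Let $y$ run over a grid of spacing $3\rho$, so that the central targets are disjoint. Such cells then have density at least $ct^4L'^{-8m}/S'$. Since $S'=(t/L')^{m/(m+1)}$, the choice $CS'=x$ makes this density at least $x^{3+4/m+o(1)}$.

**Upper bound.** We need to know how fast an island suppresses nucleation near itself.

**Lemma 3.** *Suppose an island is born at $p$ at time $t_0$. Put $\sigma=t-t_0>0$ and $M(d)=\max_{B(p,d)}u_t$. For all $d>0$ and $K\ge100$,*

$$\frac{M(d)}d\le C\,\frac{M(Kd)}{Kd}+\frac{CK^2d}\sigma .\tag{19}$$

*Proof.* Suppose first that at time $t$ the disc $B(p,14d)$ meets the exterior of the terrace or a disc of radius at least $Kd/5$. It then meets a covered disc of radius exactly $Kd/5$. The concentric disc of twice that radius contains $B(p,d)$ and lies in $B(p,Kd)$. Equation (9) gives $M(d)\le C[M(Kd)+K^2d^2]/K$, which implies Eq. (19) since $\sigma\le1$.

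Otherwise, use Lemma 1 to find $p'$ within $4d$ of $p$ with $\bar u_{t_0+\sigma/2}(p',d)\le26d^2/\sigma$. All discs meeting $B(p',10d)$ lie in $B(p,Kd)$. By Eq. (7), the flux into $B(p',10d)$ is at most $2\pi K^2d^2/\sigma$ at some time between $t_0+\sigma/2$ and $t$. Equation (8) gives $\bar u_t(p',10d)\le CK^2d^2/\sigma$.

Since $B(p,d)\subset B(p',5d)$, the Poisson integral bound for the subharmonic function $u+|z-p'|^2/4$ gives $M(d)\le3[\bar u_t(p',10d)+25d^2]$. This again implies Eq. (19). ∎

Now take $\delta$ small and $\lambda=K=x^{-\delta}$. The symbol $\lesssim$ will hide a factor $C_\delta x^{-C\delta}$, with $C$ independent of $\delta$. Fix a square $Q$ centered at $y$, away from the rim. By Lemma 2 and Eq. (14), failure of $G(y,\lambda)$ contributes less than any power of $x$. It therefore suffices to count births at *regular* times, meaning times $t$ at which $u_{t-}$ obeys Eq. (10). Regularity depends only on the past.

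Put $v(t)=t^{-1/(m+1)}$. Let $x\le d\le C$ and $\tau=d^{2(m+1)/m}$. Consider an island born at time $t_0$ at a point $p$ within a bounded distance of $y$. At regular times $t\ge\tau$ we have $u\lesssim v(t)$ within distance $CK$ of $p$.

Iterate Eq. (19) until the radius first reaches $\sqrt{v\sigma}$, which is at most 1. This takes at most $1+1/\delta$ steps and yields

$$M(d)\lesssim\min\big(v,\ d\sqrt{v/\sigma}\,\big).$$

As $m\ge2$, it follows that $M(d)^m\lesssim v^{m-1}\min(v,d^2/\sigma)$. The time integral of the last factor is at most $d^2$ times a logarithm of $1/x$. If $t_0<\tau$, regular times before $\tau$ add a term $\lesssim\int_0^\tau t^{-\alpha m}dt\lesssim d^{2/m}=d^2v(\tau)^{m-1}$.

Thus, in every realization, the nucleation rate integrated over $B(p,d)$ and over regular times after $t_0$ is

$$\lesssim Y(d,t_0):=d^4\min\big(v(t_0),\,d^{-2/m}\big)^{m-1}\le d^{\,2+2/m}.\tag{20}$$

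The same expression bounds the conditional expectation of the number of such births after any later stopping time. Note that $Y$ is nonincreasing in $t_0$. Splitting the following integral at $\tau$, and using $m>3/2$, we also find

$$\int_0^\Theta t^{-\alpha m}\,Y(d,t)^2\,dt\lesssim d^{\,4+6/m}.\tag{21}$$

It remains to relate a small cell to a cluster of births. Let $d_1\le d_2\le d_3$ be the distances from its center to the three nearest centers. The cell contains a half-disc of radius $d_2/2$. It also contains a segment of length $d_3/2$, in any direction that makes a non-acute angle with the directions to both nearest centers. By convexity its area is at least $cd_2d_3$.

A cell of area at most $x$ therefore falls into one of two cases.

1. If $d_2\le x$, three centers lie within $2x$ of one another. Conditioning on successive births and using Eqs. (20) and (21), the expected number of such triples near $y$ is $\lesssim x^{4+6/m}$.

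2. Otherwise $d/2<d_2\le d$ for some $d=2^kx\le C\sqrt x$. Three centers then lie within $2d$ of one another, and a fourth lies within $Cx/d$ of them. Order the four by birth, with the first at time $t$. Two of the later births fall within $2d$ of an earlier one, and each contributes a factor $\lesssim Y(d,t)$. The remaining birth falls within $Cx/d$ of an earlier one and contributes $\lesssim(x/d)^{2+2/m}$. The first birth has rate $\lesssim t^{-\alpha m}$.

By Eq. (21), the expected number of small cells with center in $Q$ is

$$\lesssim x^{4+6/m}+\sum_{d}d^{\,4+6/m}(x/d)^{2+2/m}\lesssim x^{3+4/m}.$$

Since $\delta$ is arbitrary, this matches the lower bound and proves Eq. (6).

## IV. DISCUSSION AND INTERPRETATION

Equation (3) contains two regimes. Where defects dominate, $\overline R\asymp(\Theta/N_0)^{1/2}$, which is the case $n=1/2$ of Ref. [2]. On a clean surface,

$$\overline R\asymp\frac1\omega\asymp\kappa^{-1/(2i+4)}\left[\frac{\Theta}{\ln(e/\Theta)}\right]^{(i+1)/(2i+4)} .\tag{22}$$

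In both regimes $I(0)\asymp\Theta\overline R^{\,2}$. This relation, and the identification of $1/\omega$ with the island size, rest on a scaling hypothesis in Refs. [1,2]. Here they follow from the dynamics.

For $i=1$, the right side of Eq. (22) has mean logarithmic slope 0.53 between $\Theta=0.2$ and 1, although its asymptotic exponent is $1/3$. This illustrates how large the logarithmic correction can be. It is not a derivation of the measured value 0.54, because bounds within constant factors cannot fix a slope over a finite range.

Equation (4) rules out exact self-similarity. At a fixed large $x$, the fraction $P(x)$ lies between two positive powers of $\Theta/e$, uniformly as $a\to0$. It is positive at every coverage and tends to zero with $\Theta$. No coverage-independent scaling function can exist, which answers the question of Ref. [7] for this model. The coverage enters the exponent only through a logarithm, so an approximate collapse over a limited range, as observed in Ref. [2], is not excluded.

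The results also limit the Voronoi picture. For $\kappa=0$ the cells never change, while the scaled size distribution does. On a clean surface the exponents in Eqs. (4) and (5) differ by a factor $L^{i+2}$. The reason is that adatoms are shared over an area $U=L/N_*$, which contains about $L$ islands. An island must therefore dominate about $xL$ mean cells to grow to $x$ times the mean size.

Neither tail of the form proposed in Ref. [9] is asymptotically exact in this model, although that form may still fit the central part of the distribution [13]. An empty region of area $\lambda$ has $u\sim\lambda$, so keeping it empty costs $\exp(-c\kappa\Theta\lambda^{i+2})$. For $i=1$ this agrees with the heuristic exponent of Ref. [12].

Equation (6) corresponds to a small-area density $x^\beta$ with

$$\beta=2+\frac4{i+1}.$$

For $i=1$ this gives 4, the value fitted in Ref. [11], where the enclosure of an island by its neighbors is also discussed. For $i=2$ and 3 it gives $10/3$ and 3, whereas $i+2$ would give 4 and 5. The exponent decreases because the smallest cells can form very early, while typical islands are no larger than these cells and do not yet prevent nucleation beside them.

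All of these statements concern the continuum model of Sec. II. It neglects fluctuations in attachment, the initial buildup of the adatom density, and any variation of $\kappa$ during growth. We have not derived it from atomistic dynamics. In an atomistic system at finite $D/F$, these effects and the lattice spacing will cut off the asymptotic tails.

## V. SUMMARY

For compact islands that nucleate at random, grow by diffusion and meet without coalescing, we have proved the growth law for the mean size and the diffraction peak, within constant factors, up to one layer. The scaled size distribution depends on coverage, and at low coverage it differs from the distribution of Voronoi areas. On a clean surface both distributions have large-size tail exponent $i+2$, and the small-area exponent of the cells is $2+4/(i+1)$. The amplitudes, and the central parts of the distributions, remain to be determined.

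## REFERENCES

1. J.-K. Zuo and J. F. Wendelken, Phys. Rev. Lett. **66**, 2227 (1991).
2. W. Li, G. Vidali and O. Biham, *Scaling of island growth in Pb overlayers on Cu(001)*, Phys. Rev. B **48**, 8336 (1993).
3. J. A. Venables, Philos. Mag. **27**, 697 (1973); J. A. Venables, G. D. T. Spiller and M. Hanbücken, Rep. Prog. Phys. **47**, 399 (1984).
4. M. C. Bartelt and J. W. Evans, Phys. Rev. B **46**, 12675 (1992); **54**, R17359 (1996); J. W. Evans, P. A. Thiel and M. C. Bartelt, Surf. Sci. Rep. **61**, 1 (2006).
5. G. S. Bales and D. C. Chrzan, Phys. Rev. B **50**, 6057 (1994).
6. J. G. Amar and F. Family, Phys. Rev. Lett. **74**, 2066 (1995).
7. M. Körner, M. Einax and P. Maass, arXiv:1205.6734; see also M. Einax, W. Dieterich and P. Maass, Rev. Mod. Phys. **85**, 921 (2013).
8. P. A. Mulheran and J. A. Blackman, Philos. Mag. Lett. **72**, 55 (1995); Phys. Rev. B **53**, 10261 (1996).
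9. A. Pimpinelli and T. L. Einstein, Phys. Rev. Lett. **99**, 226102 (2007); **104**, 149602 (2010).
10. T. J. Oliveira and F. D. A. Aarão Reis, Phys. Rev. B **83**, 201405 (2011).
11. M. Li, Y. Han and J. W. Evans, Phys. Rev. Lett. **104**, 149601 (2010); Y. Han, M. Li and J. W. Evans, J. Chem. Phys. **145**, 211911 (2016).
12. D. L. González and T. L. Einstein, Phys. Rev. E **84**, 051135 (2011).
13. T. L. Einstein, A. Pimpinelli and D. L. González, arXiv:1311.3991.
14. M. Grinfeld, W. Lamb, K. P. O'Neill and P. A. Mulheran, J. Phys. A **45**, 015002 (2012).
15. N. Georgiou and A. R. Wade, *Deposition, diffusion, and nucleation on an interval*, arXiv:2010.00671.
16. C. Ratsch, M. F. Gyure, S. Chen, M. Kang and D. D. Vvedensky, Phys. Rev. B **61**, R10598 (2000).
17. A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media* (Springer, 1998).
18. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).
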